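\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\vol{\mathrm{vol}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\smallskip}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
\Large\bf
Invariant point processes on the space of Laurent series over a finite field
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We classify the point processes on $\F_q((t))$ that are invariant under all
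volume-preserving $\F_q$-linear, or affine, automorphisms. An ergodic process splits
uniquely into a Poisson part and countably many independent exchangeable subsets of random
lattices, each lattice being linear over a subfield of $\F_q$. No moment condition is
assumed. This answers for $\F_q((t))$ the question that Marklof raised for $\mathbb R^d$.
We also find all limit laws for the loads of bins when an arbitrary set of keys is hashed
by a random linear map.}

\section{Results of the paper}

\punct{The problem.}
Let $\F=\F_q$ and $V=\F((t))$. Put $O_r=t^{-r}\F[[t]]$ for $r\in\mathbb Z$, and normalize the
Haar measure by $\vol(O_r)=q^r$. Let $G$ be the group of $\F$-linear homeomorphisms of $V$
preserving the volume. For prime $q$ these are all the volume-preserving automorphisms of the
locally compact group $V$. Thus $G$ plays for $V$ the role that the matrices of determinant
$\pm1$ play for $\mathbb R^d$.

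A {\it point process} is a random subset $\xi\subset V$ with finitely many points in each
$O_r$. The origin is fixed by $G$, and we assume that $0\notin\xi$ a.s. An invariant process
is {\it ergodic} if its law is an extreme point of the set of invariant laws. Every invariant
process is a mixture of ergodic ones, and our aim is to list the latter. There are two basic
constructions.

\punct{Poisson clusters.}
In each class of non-empty subsets of $\F^\times$ modulo scaling, fix a representative
$C\ni1$. Take independent Poisson processes $\Pi_C$ of intensities $b_C\cdot\vol$, where
$b_C\ge0$. We call
$$
\Pi=\bigcup_C\,\{cv:\ c\in C,\ v\in\Pi_C\}
$$
a {\it Poisson process of clusters}. For $q=2$ it is an ordinary Poisson process.

\punct{Lattice processes.}
Let $k\subset\F$ be a subfield, and let $D$ be a set of representatives of
$\F^\times/k^\times$. A {\it $k$-lattice} is a discrete cocompact $k$-subspace of $V$.
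We use the following theorem of Yu.~A.~Neretin (\cite{Ner}, Theorem 1.1, applied to $V$ as a
space over $k$): {\it the set of $k$-lattices of covolume $1$ carries a unique probability
measure $\mu_k$ invariant under all volume-preserving $k$-linear homeomorphisms of $V$.}

Let $\ell$ and $H$ be two copies of the direct sum of countably many copies of $k$, and let
$e_1$ be the first basis vector of $\ell$. A {\it pattern over $k$} is a random set
$Y\subset D\times((\ell\oplus H)\setminus0)$ whose law is invariant under the maps
\begin{equation}
(c,x,h)\mapsto(c,Ax+Bh,h),\qquad A\in\GL(\ell),\quad B\in\Hom(H,\ell),
\label{eq:Gamma}
\end{equation}
and whose {\it density}
$$
\lambda(Y):=\sum_{c\in D,\ h\in H}\P\bigl((c,e_1,h)\in Y\bigr)
$$
is finite. Ergodicity of a pattern refers to the group (\ref{eq:Gamma}).

Independently of $Y$, choose a lattice $L$ according to $\mu_k$, and then a Haar-random
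$k$-linear map $\theta:H\to V/L$. Let $\phi:\ell\oplus H\to V$ be a $k$-linear map that
identifies $\ell$ with $L$ and lifts $\theta$. The {\it lattice process} with pattern $Y$ is
$$
\xi_Y:=\{c\,\phi(x,h):\ (c,x,h)\in Y\}.
$$
Two choices of $\phi$ differ by a map (\ref{eq:Gamma}). Hence the law of $\xi_Y$ does not depend
on the (measurable) choice, and it is $G$-invariant.

\sm

{\sc Examples.} We can take all non-zero points of $L$, or of a random coset of $L$, and keep each
of them with a fixed probability. We can take the non-zero points of $L$ at which a random
cubic form $L\to k$ vanishes. We can also use several cosets and scalar multiples of $L$,
with correlated subsets in them.

\punct{The classification.}
We call a process {\it standard} if it has the form
\begin{equation}
\xi=\Pi\cup\bigcup_{i\in I}\xi_{Y_i},\qquad \sum_{i\in I}\lambda(Y_i)<\infty,
\label{eq:standard}
\end{equation}
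where $I$ is at most countable, $Y_i$ is a pattern over a subfield $k_i$, and all terms are
independent.

\begin{theorem}
\label{th:main}
{\rm a)} A $G$-invariant point process is ergodic if and only if it has the law of a standard
process whose patterns are ergodic and of positive density.

\sm

{\rm b)} In such a representation, the clusters of $\Pi$ and the sets $\xi_{Y_i}$ are a.s.
the finite and the infinite connected components of the linear matroid of $\xi$.

\sm

{\rm c)} The law of $\xi$ determines the numbers $b_C$ and, up to order, the laws of the
processes $\xi_{Y_i}$.
\end{theorem}

Recall that two vectors lie in the same component if some minimal linearly dependent subset
contains both. The theorem is proved in Subsections \ref{ss:if}--\ref{ss:unique}.

\punct{Affine invariance.}
A pattern is {\it affine} if there is a $k$-linear map $\zeta:H\to\F$ such that a.s.
$c\,\zeta(h)=1$ for all $(c,x,h)\in Y$.

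\begin{theorem}
\label{th:affine}
The ergodic $V\rtimes G$-invariant point processes are precisely the processes of
Theorem {\rm\ref{th:main}} in which $\Pi$ is an ordinary Poisson process and all patterns
are affine.
\end{theorem}

\begin{corollary}
\label{cor:dichotomy}
An ergodic $V\rtimes G$-invariant process is Poisson if and only if a.s. it has no four distinct
points with $v_1+v_2=v_3+v_4$. If it is not Poisson, it can be invariantly coupled with a random
coset of a lattice that meets it a.s.
\end{corollary}

Both statements are proved in Subsection \ref{ss:affine}.

\punct{Linear hashing.}
Let $E$ be a finite-dimensional space over $\F$, and let $S\subset E\setminus0$. Take a
Haar-random $\F$-linear map $\pi:E\to O_n$ and put
$$
\eta_n(S):=\sum_{x\in S}\delta_{\pi(x)}.
$$
Modulo $O_0$, the map $\pi$ is a uniformly random linear hash function $E\to\F^n$. The masses
that $\eta_n(S)$ gives to the cosets of $O_0$ are the loads of the bins. A {\it slab} in $E$ is
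a coset of an additive subgroup of order $q^n$.

\begin{theorem}
\label{th:hash}
Let $S_n\subset E_n\setminus0$ be arbitrary sets with $\#S_n=O(q^n)$.

\sm

{\rm a)} Every subsequence of $\eta_n(S_n)$ has a further subsequence converging in law to one
of the processes of Theorem {\rm\ref{th:main}}.

\sm

{\rm b)} If the intersections of $S_n$ with slabs have size $o(q^n)$ uniformly, then every
limit is a Poisson process of clusters.

\sm

{\rm c)} Every process of Theorem {\rm\ref{th:main}} is a limit for a suitable choice of $S_n$.
\end{theorem}

Statements a), b) are proved in Section 4, and c) in Subsection \ref{ss:if}.

\punct{Earlier work.}

1) J.~Marklof asked for a classification of the point processes in $\mathbb R^d$ invariant under
the special affine group. Such processes appear in the Boltzmann--Grad limit of the Lorentz gas,
see \cite{Mar}. R.~R\"uhr, Y.~Smilansky and B.~Weiss \cite{RSW} classified those supported on
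cut-and-project sets. M.~Fr\k{a}czyk and S.~Machado \cite{FM} studied invariant random subsets
of $\mathbb Z^d$, where polynomial examples occur. They conjectured that a non-Poisson process
in $\mathbb R^d$ can be coupled with a cut-and-project set meeting it.
Corollary \ref{cor:dichotomy} proves the corresponding statement for $V$. Our arguments use the
whole group $G$. They make no claim about $\mathbb R^d$, or about the smaller group
$\mathrm{SL}_d(\F_q((t)))$ acting on $\F_q((t))^d$.

\sm

2) Invariant random subspaces of discrete and of compact spaces over $\F_q$ were described by
A.~Gnedin and G.~Olshanski \cite{GO} and by L.~Bowen, R.~Grigorchuk and R.~Kravchenko
\cite{BGK}. Patterns are the limit objects for dense subsets of finite vector spaces. We keep
them as parameters, and different patterns can give the same lattice process. For $q=2$, a pattern
supported by one coset $\ell\times\{h\}$, $h\ne0$, is an affine-exchangeable random set. These
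were described explicitly by P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy \cite{CGS}.

\sm

3) How far a random linear hash function is from a random function is an old question,
see \cite{ADMPT}. For arbitrary binary keys, the order of the worst-case expected maximal load was
found in \cite{JKZ}, and sharp tail exponents for a single bin in \cite{Bsh}, \cite{SSV}.
These are estimates, whereas Theorem \ref{th:hash} identifies the possible limit distributions.

\punct{Tools.}
The passage from an ergodic process to finite sets is the ergodic method of A.~M.~Vershik
\cite{Ver}. We split a finite set into pieces by a greedy procedure of
concentration-compactness type \cite{Lio}. Moments are computed by counting tuples according to
their rank, as C.~A.~Rogers \cite{Rog} did for real lattices. Probabilities are recovered from
moments by inclusion--exclusion, as in the theory of random groups \cite{Woo}.

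We also need the following standard combination of the Balog--Szemer\'edi--Gowers theorem
(see \cite{TV}, Section 2.5) and Ruzsa's theorem \cite{Ruz}. For another use of these theorems
together with linear hashing, see \cite{ABF}.

\begin{theorem}
\label{th:BSG}
For a prime $p$ and $\varepsilon>0$ there is $K$ with the following property. Let $P$ be a finite
subset of a vector space over $\F_p$, and let $x_1+x_2=x_3+x_4$ have at least
$\varepsilon(\#P)^3$ solutions in $P$. Then some coset of a subgroup of order at most $K\#P$
contains at least $\#P/K$ points of $P$.
\end{theorem}

\punct{Notation.}

--- $V_r:=O_r/O_{-r}\simeq\F^{2r}$, for $r\ge0$.

--- $G_r=\GL(V_r)\subset G$ acts on the coefficients of $t^{-r},\dots,t^{r-1}$ and keeps the others.

--- Configurations are regarded as counting measures, and $\xi[r]$ is the function on $V_r$
giving the mass of each coset of $O_{-r}$ in $O_r$. Convergence in law means convergence of the
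discrete laws of $\xi[r]$ for every $r$.

--- $H_m\subset H$ and $k^j\subset\ell$ are spanned by the first $m$ and $j$ basis vectors.

\section{Lattice processes}

Here we approximate a lattice process by random linear images of finite sets and describe the
linear relations between its points.

\punct{Reduction to finite groups.}\label{ss:finite}
Let $g\in G$ and $r\ge0$. For large $n\ge r$ we have
$O_{-n}\subset g^{-1}O_{-r}\subset g^{-1}O_r\subset O_n$. Since $g$ preserves the volume, some
$g'\in G_n$ maps $g^{-1}O_{\pm r}$ onto $O_{\pm r}$ and induces the same map of the quotients
as $g$. Then $(g\xi)[r]=(g'\xi)[r]$ for all $\xi$. Therefore $G$ and the countable group
$\bigcup G_n$ have the same invariant laws, and hence the same ergodic laws.

The same holds for $V\rtimes G$ and the finite groups $V_n\rtimes G_n$. It also holds for patterns,
because on a finite set any map (\ref{eq:Gamma}) agrees with one for which $A-1$ and $B$ have
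finitely many non-zero entries.

In all three cases we thus have the usual ergodic decomposition. Moreover, the reverse
martingale theorem gives the following fact \cite{Ver}.

\sm

$(*)$ {\it Fix a typical sample from an ergodic law and apply to it a uniformly random element of
the $n$-th finite group. As $n\to\infty$, the result converges in law to the original law.}

\punct{Finite models.}
Fix $k$ and $m$, and put $e=[\F:k]$ and $Z_n=k^{en}\oplus H_m$. Note that $\#k^{en}=q^n$.
Let $\Gamma_n$ be the group of maps (\ref{eq:Gamma}) of $D\times Z_n$.
For $y\subset D\times(Z_n\setminus0)$ set
$$
\sigma_n(y):=\sum_{(c,z)\in y}\delta_{c\psi(z)},
$$
where $\psi:Z_n\to O_n$ is a Haar-random $k$-linear map, independent of $y$ if $y$ is random.
We write $y|_R$ for $y\cap(D\times Z_R)$.

\begin{lemma}
\label{l:model}
Let $Y$ be a pattern contained in $D\times(\ell\oplus H_m)$.

\sm

{\rm a)} $\sigma_R(Y|_R)$ converges in law to $\xi_Y$ as $R\to\infty$.

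\sm

{\rm b)} The mean measure of $\xi_Y$ is at most $\lambda(Y)\,\vol$. The mean measure of the
family of tuples $(\phi(z_1),\dots,\phi(z_s))$, with $z_1,\dots,z_s\in\ell\oplus H_m$
independent over $k$, is at most $(\#k)^{ms}\,\vol^{\otimes s}$.
\end{lemma}

{\sc Proof.} Let $\Omega_R$ be the event that $L+O_R=V$ and $\phi(z)\notin O_{-R}$ for all
non-zero $z\in\ell\oplus H_m$. It depends only on $(L,\theta)$. The events $\Omega_R$ increase.
Their union has probability 1, since $L$ is discrete and cocompact and $\theta$ is a.s. injective
on $H_m$.

On $\Omega_R$ we have $\#(L\cap O_R)=q^R$. Choose uniformly an isomorphism
$k^{eR}\to L\cap O_R$ and a lift $H_m\to O_R$ of $\theta$, and extend them to a map $\phi$.
Then a vector $z\in\ell\oplus H_m$ is sent to $O_R$ exactly when $z\in Z_R$, and the induced map
$\bar\phi:Z_R\to V_R$ is injective.

The group of all $k$-linear automorphisms of $V_R$, acting on the coefficients, preserves
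$\Omega_R$ and the law of $(L,\theta)$. Our choice of $\bar\phi$ is equivariant under this group.
Hence, given $\Omega_R$, the map $\bar\phi$ is uniform among the injective $k$-linear maps.
A uniform linear map $Z_R\to V_R$ is injective with probability at least $1-(\#k)^mq^{-R}$.
This proves a).

Now fix $s$ cosets of $O_{-r}$ in $O_r$. Given $\Omega_R$, the expected number of independent
tuples sent to these cosets is at most
$$
(1+o(1))\,(\#Z_R)^s\,q^{-(R+r)s}=(1+o(1))\,(\#k)^{ms}q^{-rs}.
$$
Similarly, the expected mass of $\xi_Y$ in one such coset is at most
$(1+o(1))\lambda(Y)q^{-r}$, because $\E\,\#Y|_R\le\lambda(Y)q^R$. Letting $R\to\infty$ gives b).
\hfill$\square$

\sm

Letting $m\to\infty$, we get the first bound of b) for every pattern. In particular,
(\ref{eq:standard}) is locally finite.

\begin{lemma}
\label{l:limit}
Let $y_n\subset D\times(Z_n\setminus0)$, and let $\gamma_n$ be uniform in $\Gamma_n$. Suppose
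that $\gamma_ny_n$ converges in law to a pattern $Y$ along a sequence of $n$. Then
$\sigma_n(y_n)$ converges in law to $\xi_Y$ along this sequence.
\end{lemma}

{\sc Proof.} Let $r\le R\le n$. With probability at least $1-q^{-R}$, the map $\psi$ sends $k^{en}$
onto $O_n/O_R$. In that case $Z=\psi^{-1}(O_R)$ projects onto $H_m$ and meets $k^{en}$ in
dimension $eR$. Subspaces with these two properties form the $\Gamma_n$-orbit of $Z_R$, and $Z$ is
uniform in this orbit. Given $\psi$ modulo $O_R$, the restriction $\psi:Z\to O_R$ is Haar-random.

Thus the laws of $\sigma_n(y_n)[r]$ and $\sigma_R((\gamma_ny_n)|_R)[r]$ differ by at most $q^{-R}$
in total variation. Let $n\to\infty$, then $R\to\infty$, and apply Lemma \ref{l:model}.a.
\hfill$\square$

\punct{Linear relations.}

\begin{lemma}
\label{l:matroid}
For a standard process the following holds a.s.

\sm

{\rm a)} The maps $\phi_i$ extend to injective $\F$-linear maps of
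$\F\otimes_{k_i}(\ell\oplus H)$. Their images, together with the lines spanned by the clusters,
form a direct sum. In particular, $\xi$ has no multiple points and omits $0$.

\sm

{\rm b)} The matroid of each non-empty $\xi_{Y_i}$ is connected and infinite.
\end{lemma}

{\sc Proof.} a) A non-zero element of the tensor product can be written as
$\sum_{a\le s}c_a\otimes z_a$, with $c_a\ne0$ and the $z_a$ independent over $k_i$. For fixed
$v\in V$, the equation $\sum c_av_a=v$ defines a null set in $V^s$. By Lemma \ref{l:model}.b, a.s.
no non-zero element is sent to $v$. The case $v=0$ gives injectivity.

Likewise, a.s. no non-trivial linear combination of points of the processes $\Pi_C$ equals $v$.
Now condition on all terms of (\ref{eq:standard}) but one, and let $v$ run over the countable
space that they span. It follows that the sum is direct.

\sm

b) By a), up to parallel elements the matroid is that of the projection $\bar Y$ of $Y_i$ to
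$\ell\oplus H$, taken over $k=k_i$. Consider the finite matroid $\bar Y\cap(k^j\oplus H_m)$.
The spans of its components form a direct sum, so at most one component has rank greater than
$(j+m)/2$. The components of rank at most $(j+m)/2$ contain at most $(j+m)(\#k)^{(j+m)/2}$ points
in total.

A non-zero vector of $k^j\oplus H_m$ has an orbit of size at least $(\#k)^j-1$. By invariance,
the probability that a given vector lies in a component of small rank tends to $0$ as
$j\to\infty$. So any two points of $\bar Y$ a.s. lie in one component, of infinite rank.
\hfill$\square$

\section{Asymptotic independence}

In this section and the next, $N=q^n$. All spaces and sets depend on $n$, and we usually omit it
from the notation.

\punct{The statement.}
Fix $u$ and subfields $k_1,\dots,k_u$, with sets of representatives $D_1,\dots,D_u$. Let
$W_i\subset E$ be a $k_i$-subspace with $N\le\#W_i=O(N)$. Let $P\subset E\setminus0$ consist of
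$O(N)$ pairwise non-proportional vectors. Assume the following.

\sm

(I) For $c,c'\in\F^\times$ we have $\#(cW_i\cap c'W_j)=o(N)$, unless $i=j$ and $c/c'\in k_i$.

\sm

(II) The intersections of $P$ with slabs have size $o(N)$ uniformly.

\sm

Take any sets $y_i\subset D_i\times(W_i\setminus0)$ and any shapes $C(x)\subset\F^\times$ for
$x\in P$. Consider
\begin{equation}
\omega=\sum_{i=1}^u\ \sum_{(c,z)\in y_i}\delta_{c\psi_i(z)}
+\sum_{x\in P}\ \sum_{c\in C(x)}\delta_{c\psi_0(x)}.
\label{eq:omega}
\end{equation}
We compare two models. In the {\it hashing model}, all the $\psi_i$ are restrictions of one
Haar-random $\F$-linear map $\pi:E\to O_n$. In the {\it free model}, $\psi_i:W_i\to O_n$ is a
Haar-random $k_i$-linear map, the points $\psi_0(x)$ are uniform in $O_n$, and all of these are
independent.

\begin{proposition}
\label{pr:independence}
For each $r$, the total variation distance between the laws of $\omega[r]$ in the two models
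tends to $0$.
\end{proposition}

We prove it in the next three subsections.

\punct{Counting dependent tuples.}
Fix $d_0,\dots,d_u$ with sum $d$. An {\it admissible tuple} consists of $d_0$ distinct vectors
of $P$ and, for each $i\ge1$, of $d_i$ vectors of $W_i$ independent over $k_i$.

\begin{lemma}
\label{l:count}
For $\rho<d$, there are $o(N^\rho)$ admissible tuples of rank $\rho$ over $\F$.
\end{lemma}

{\sc Proof.} Fix $\rho$ positions forming a basis and the coefficients that express the other
entries in this basis. There are boundedly many such choices. One of the other entries gives a
relation
\begin{equation}
c_1x_1+\dots+c_sx_s=0,\qquad c_a\ne0,\quad s\ge2,
\label{eq:relation}
\end{equation}
which involves $s-1$ basis entries. Each remaining basis entry has $O(N)$ possible values. So it
suffices to show that (\ref{eq:relation}) has $o(N^{s-1})$ solutions occurring in admissible tuples.

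\sm

{\sc Case 1.} Some $x_a$, say $x_1$, is taken from $W_i$. By admissibility, there is another
entry, say $x_2$, which is taken from $P$, or from $W_j$ with $j\ne i$, or from $W_i$ with
$c_1/c_2\notin k_i$. Fix $x_3,\dots,x_s$. Then $c_2x_2$ lies in a prescribed coset of $c_1W_i$.
This coset is a union of boundedly many slabs. By (I) or (II) there are $o(N)$ possible values of
$x_2$, and $x_2$ determines $x_1$.

\sm

{\sc Case 2.} All $x_a$ are taken from $P$. Then $s\ge3$. Let $\mathcal E$ be the number of
solutions of $x_1+x_2=x_3+x_4$ in $P$. By (II) and Theorem \ref{th:BSG}, $\mathcal E=o(N^3)$.
Let $\nu(v)$ be the number of representations $v=c_1x_1+c_2x_2$. Counting the solutions of
$c_1(x_1-x_1')=c_2(x_2'-x_2)$ by the Cauchy--Schwarz inequality, we get
$\sum_v\nu(v)^2\le\mathcal E$. For fixed $x_4,\dots,x_s$, the number of solutions of
(\ref{eq:relation}) is a sum of $\nu$ over $\#P$ distinct points. It is therefore at most
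$(\#P\cdot\mathcal E)^{1/2}=o(N^2)$.
\hfill$\square$

\punct{Moments.}
Fix $r\le n$ and put $X_i=\psi_i^{-1}(O_r)$. For $i\ge1$ this is a $k_i$-space. We label each
$z\in X_i$ by the class of $\psi_i(z)$ in $V_r$ and by the set $\{c:(c,z)\in y_i\}$. The object
$X_0\subset P$ is a set, and we label $x\in X_0$ by the class of $\psi_0(x)$ and by $C(x)$. For
$i=0$, the words `subspace' and `dimension' will mean `subset' and `cardinality'.

A {\it type} is an isomorphism class of labelled spaces. There are finitely many types of each
dimension, and the types of $X_0,\dots,X_u$ determine $\omega[r]$. Let $M_\tau(X)$ be the number
of subspaces of $X$ of type $\tau$. We write $\E$ and $\E^*$ for expectations in the hashing
model and in the free model.

\begin{lemma}
\label{l:moments}
For any types $\tau_0,\dots,\tau_u$,
$$
\E\prod_{i=0}^uM_{\tau_i}(X_i)-\E^*\prod_{i=0}^uM_{\tau_i}(X_i)\longrightarrow0.
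$$
\end{lemma}

{\sc Proof.} Let $d_i=\dim\tau_i$, and count subspaces by their ordered bases. Up to a common
constant factor, each expectation is then a sum over admissible tuples. The summand is the
probability that the images of the $d$ entries fall in a certain subset of $O_r^d$. This subset
depends on the tuple but not on the model.

If the tuple has rank $d$ over $\F$, the images are independent and uniform in $O_n$ in both
models, and the summands coincide. If it has rank $\rho<d$, both summands are at most
$(q^r/N)^\rho$. It remains to apply Lemma \ref{l:count}.
\hfill$\square$

\punct{From moments to probabilities.}
Put $Q=\#k_i$ for $i\ge1$, and $Q=1$ for $i=0$. Let $\qb bj$ be the $Q$-binomial coefficient.
For $b\ge1$, induction on $J$ gives
$$
\sum_{j=0}^J(-1)^jQ^{\binom j2}\qb bj=(-1)^JQ^{\binom{J+1}2}\qb{b-1}J,
$$
while for $b=0$ the sum equals $1$. Also $\qb{b-1}J\le\qb b{J+1}$.

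Let $M_{\tau,j}(X)$ be the number of pairs of subspaces $U\subset U'\subset X$ with $U$ of type
$\tau$ and $\dim U'=\dim U+j$. It equals $M_\tau(X)\qb bj$ with $b=\dim X-\dim\tau$. Grouping
the pairs by $U'$, we see that it is also a finite linear combination of functions $M_{\tau'}$.
The identity above yields
\begin{equation}
\Bigl|\mathbf 1_{X\simeq\tau}-\sum_{j=0}^J(-1)^jQ^{\binom j2}M_{\tau,j}(X)\Bigr|
\le Q^{\binom{J+1}2}M_{\tau,J+1}(X).
\label{eq:Bonferroni}
\end{equation}

Let $\beta$ be an upper bound for all the numbers $q^r\#W_i/N$ and $q^r\#P/N$, and let
$d=\dim\tau$. In the free model, $X_i$ contains on average at most $\beta^{d+j}$ independent
$(d+j)$-tuples. A pair $U\subset U'$ has at least $\#\GL(j,k_i)\ge Q^{j^2}/4$ adapted bases if
$i\ge1$, and at least $j!$ if $i=0$. Hence
\begin{equation}
\lim_{j\to\infty}\ \sup_n\ Q^{\binom j2}\,\E^*M_{\tau,j}(X_i)=0.
\label{eq:tail}
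\end{equation}

We claim that Lemma \ref{l:moments} remains true if any number of the factors $M_{\tau_i}(X_i)$
are replaced by the indicators $\mathbf 1_{X_i\simeq\tau_i}$. We use induction on the number of
indicators. Approximate one indicator by the sum in (\ref{eq:Bonferroni}), and let $F\ge0$ be the
product of the other factors. The induction hypothesis applies to $F$ times each term of the sum.
It also applies to $F$ times the right-hand side of (\ref{eq:Bonferroni}). So in both models the
error of the approximation is at most
$$
Q^{\binom{J+1}2}\,\E^*M_{\tau_i,J+1}(X_i)\cdot\E^*F+o(1).
$$
The numbers $\E^*F$ are bounded. Letting $n\to\infty$, then $J\to\infty$, and using
(\ref{eq:tail}), we obtain the claim.

Thus, for each tuple of types, the difference of its probabilities in the two models tends to $0$.
In the free model the types are tight, since $\E^*\#X_i\le\beta+1$. This implies convergence in
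total variation and proves Proposition \ref{pr:independence}.
\hfill$\square$

\section{Limits of hashed sets}

Let $S\subset E\setminus0$ with $\#S\le MN$. Enlarging $E$, we assume $\#E\ge N$. We pass to
subsequences countably many times, using the diagonal procedure.

\punct{Splitting the set.}\label{ss:split}
Put $U^0=S$. For $s\ge1$, choose a slab $\Lambda^s$ having the largest intersection with
$U^{s-1}$, and set
$$
T^s=U^{s-1}\cap\F^\times\Lambda^s,\qquad U^s=U^{s-1}\setminus T^s.
$$
The successive maxima do not increase, and their sum is at most $MN$. Therefore
\begin{equation}
\#(U^s\cap\Lambda)\le MN/s\qquad\text{for every slab $\Lambda$.}
\label{eq:greedy}
\end{equation}
We may assume that $\#T^s/N\to a_s$ for each $s$. Then $\sum a_s\le M$. Choose $J_n\to\infty$
so slowly that
\begin{equation}
\sum_{s\le J_n}\bigl|\#T^s/N-a_s\bigr|\to0.
\label{eq:slow}
\end{equation}

The intersection of $U^{J_n}$ with a line through $0$, if non-empty, has the form $C(x)\,x$, where
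$C(x)$ is one of our representatives. Choose one such $x$ for each line, and let $P$ be the
resulting set. Since $P\subset U^{J_n}$, it satisfies (II) by (\ref{eq:greedy}). We may assume that
$\#\{x\in P:C(x)=C\}/N\to b_C$.

\punct{Subfields and patterns.}\label{ss:patterns}
Call two sequences of subgroups $L$, $L'$ of order $N$ {\it commensurable} if $\#(L+L')=O(N)$.
This is an equivalence relation. Let $L^s$ be the subgroup of which $\Lambda^s$ is a coset. We may
assume that for all $s$, $s'$ and $c\in\F^\times$ the ratio $\#(L^s+cL^{s'})/N$ is either bounded or
tends to infinity. Declare $s$ and $s'$ equivalent if it is bounded for some $c$. Let $I$ be the set
of classes.

Let $s$ be the least element of a class $i$. Put
$$
k_i=\{0\}\cup\{c\in\F^\times:\ cL^s\text{ is commensurable with }L^s\}.
$$
This set is closed under multiplication. It is closed under addition because
$L^s+(c+c')L^s\subset L^s+cL^s+c'L^s$. So it is a subfield. The $k_i$-span of $L^s$ has order
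$O(N)$. Hence there is a $k_i$-subspace $L_i$ of order $N$ commensurable with $L^s$, and we fix any
such subspace.

For every $s\in i$ choose $c_s$ such that $c_sL^s$ is commensurable with $L_i$. Let $W_i^J$ be the
$k_i$-span of $L_i$ and of the sets $c_s\Lambda^s$ with $s\in i$, $s\le J$. For fixed $J$ it contains
$L_i$ with bounded index, which we may assume to be eventually constant. Choose a basis of $L_i$ and
extend it successively. We get compatible identifications
$$
W_i^J\simeq k_i^{e_in}\oplus H_{m_i(J)},\qquad e_i=[\F:k_i].
$$
For fixed $J$, the spaces $W^J_i$ of the classes meeting $\{1,\dots,J\}$ satisfy (I). Indeed, an
intersection $cW_i^J\cap c'W_j^J$ of size at least $\varepsilon N$ along a subsequence forces the
corresponding ratio to be bounded. Then $i=j$ and $c/c'\in k_i$.

For $s\in i$, write each point of $T^s$ in one fixed way as $cz$ with $c\in D_i$, $z\in W_i^s$. Let
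$y^s$ be the set of the pairs $(c,z)$ so obtained. Apply to all the $y^s$, $s\in i$, the same
Haar-random map (\ref{eq:Gamma}), with $A\in\GL(e_in,k_i)$ and $B:H\to k_i^{e_in}$. By compactness
we may assume that the images converge jointly in law to sets $Y^s$. These sets are disjoint, their
joint law is invariant, and $\lambda(Y^s)=a_s$. Thus
$$
Y_i:=\bigcup_{s\in i}Y^s
$$
is a pattern over $k_i$, and $\sum\lambda(Y_i)=\sum a_s<\infty$.

\punct{Convergence.}

\begin{proposition}
\label{pr:convergence}
Along the chosen subsequence, $\eta_n(S)$ converges in law to the standard process $\xi$ with
parameters $b_C$ and $Y_i$.
\end{proposition}

{\sc Proof.} Fix $J$ and put $S^J=T^1\cup\dots\cup T^J\cup U^{J_n}$. Then $\eta_n(S^J)$ is the
measure (\ref{eq:omega}) in the hashing model, with $W_i=W_i^J$ and
$y_i=\bigcup_{s\in i,\,s\le J}y^s$. By Proposition \ref{pr:independence} we may pass to the free
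model, where the terms are independent. The terms with $i\ge1$ converge by Lemma \ref{l:limit}. The
last term converges to $\Pi$ by the Poisson limit theorem. So $\eta_n(S^J)$ converges to the
standard process $\xi^J$ with patterns $\bigcup_{s\in i,\,s\le J}Y^s$.

Put $\varepsilon_J=q^r\sum_{s>J}a_s$. By (\ref{eq:slow}), the probability that $\pi$ sends a point of
$S\setminus S^J$ to $O_r$ is at most $\varepsilon_J+o(1)$. By Lemma \ref{l:model}.b,
$\xi[r]\ne\xi^J[r]$ with probability at most $\varepsilon_J$. Now let $J\to\infty$.
\hfill$\square$

\punct{Ergodicity of the limit.}

\begin{lemma}
\label{l:ergodic}
Let the sets $S_n$ be non-random, and let $\eta_n(S_n)$ converge in law, along a subsequence, to an
invariant process $\xi$. Then $\xi$ is ergodic.
\end{lemma}

{\sc Proof.} Let $F$ be a function of $\xi[r]$ with $|F|\le1$. For $R\ge r$ let $F_R$ be its average
over $G_R$, which is a function of $\xi[R]$. It suffices to show that the variance of $F_R(\xi)$
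tends to $0$. We prove that for $n\ge R$ the variance of $F_R(\eta_n(S_n))$ is at most $2q^{r-R}$.

The value $F(\eta_n(S_n))$ is a function $f$ of $\pi\in\Hom(E,V_n)$. Fix a non-trivial additive
character $\chi$ of $\F$ and expand
$$
f(\pi)=\sum_{T\in\Hom(V_n,E)}\widehat f(T)\,\chi(\mathrm{tr}\,T\pi).
$$
The variance in question equals
\begin{equation}
\sum_{T\ne0}\ \E_{g\in G_R}\ \widehat f(T)\,\overline{\widehat f(Tg)}.
\label{eq:variance}
\end{equation}
We use twice the fact that a uniform $j$-dimensional subspace lies in a given proper subspace with
probability at most $q^{-j}$.

First consider the $T$ that vanish on $O_R$. They are fixed by $G_R$, so they contribute
$\sum|\widehat f(T)|^2$. The function $f$ is invariant under the elements of $G_n$ fixing $O_r$
pointwise. These induce all of $\GL(O_n/O_r)$. In the orbit of a non-zero $T$ vanishing on $O_r$,
the proportion of maps vanishing on $O_R$ is thus at most $q^{r-R}$. So this contribution is at
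most $q^{r-R}$.

Now consider the remaining $T$. Since $f$ depends only on $\pi$ modulo $O_{-r}$, the coefficient
$\widehat f(T)$ is zero unless $T$ vanishes on $O_{-r}$. If $\widehat f(T)\ne0$, then $T$ induces a
non-zero map on $V_R$. The subspace $g(O_{-r}/O_{-R})\subset V_R$ is uniform of dimension $R-r$, so
$\widehat f(Tg)\ne0$ with probability at most $q^{r-R}$. Apply the inequality
$|ab|\le(|a|^2+|b|^2)/2$ to the non-zero terms of (\ref{eq:variance}), and use the symmetry
$(T,g)\mapsto(Tg,g^{-1})$. This contribution is also at most $q^{r-R}$.
\hfill$\square$

\sm

{\sc Proof of Theorem \ref{th:hash}}.a,b. By Proposition \ref{pr:convergence} and
Lemma \ref{l:ergodic}, a subsequence converges to an ergodic standard process $\xi$. Decompose each
$Y_i$ into ergodic patterns, independently for different $i$. The sum of their densities has finite
mean, so it is a.s. finite. This represents the law of $\xi$ as a mixture of laws of standard
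processes with ergodic patterns. The law of $\xi$ is extreme, so almost every term of the mixture
coincides with it. Discarding the patterns of density $0$, we get a).

Under the assumption of b), all the $a_s$ vanish, and $\xi=\Pi$.
\hfill$\square$

\section{Proof of the classification}

\punct{Standard processes with ergodic patterns are ergodic.}\label{ss:if}
Suppose first that $I$ is finite and each $Y_i$ lies in $D_i\times(\ell\oplus H_m)$. Take a typical
sample of $Y_i$, and let $y_{i,n}$ be its restriction to $D_i\times Z_{i,n}$, where
$Z_{i,n}=k_i^{e_in}\oplus H_m$. By $(*)$ and Lemma \ref{l:limit}, $\sigma_n(y_{i,n})$ converges to
$\xi_{Y_i}$.

Let $E_n$ be the direct sum of the spaces $\F\otimes_{k_i}Z_{i,n}$ and, for each $C$, of
$\lfloor b_Cq^n\rfloor$ copies of $\F$. Let $S_n$ consist of the vectors $c\otimes z$ with
$(c,z)\in y_{i,n}$, and of the set $C$ in each corresponding copy of $\F$. The restrictions of $\pi$
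to the summands are independent, and on $Z_{i,n}$ we get a Haar-random $k_i$-linear map. Hence
$\eta_n(S_n)$ converges to (\ref{eq:standard}).

In general, keep finitely many patterns and restrict them to $\ell\oplus H_m$. The restrictions are
still ergodic. By Lemma \ref{l:model}.b the resulting processes approximate $\xi$, and a diagonal
choice gives Theorem \ref{th:hash}.c. By Lemma \ref{l:ergodic}, $\xi$ is ergodic.

\punct{Ergodic processes are standard.}\label{ss:onlyif}
Let $\xi$ be ergodic. By $(*)$ there is a fixed configuration $\xi_0$ such that $g_n\xi_0$ converges
in law to $\xi$, where $g_n$ is uniform in $G_n$. Let $S_n\subset V_n$ be the set of non-zero cosets
meeting $\xi_0$.

Fix $r\le R\le n$. The functions $(g_n\xi_0)[r]$ and $(g_nS_n)[r]$ agree unless $g_n\xi_0\cap O_r$
has a point in $O_{-R}$ or two points congruent modulo $O_{-R}$. As $n\to\infty$, the probability of
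this event tends to its probability for $\xi$. The latter tends to $0$ as $R\to\infty$.

Further, $g_n$ induces a uniform surjective linear map $V_n\to O_n/O_{-r}$, and a uniform linear map
between these spaces is surjective with probability at least $1-q^{r-n}$. Therefore $\eta_n(S_n)$
converges in law to $\xi$.

The mass of $\eta_n(S_n)$ in $O_0$ has mean $\lambda_n=\#S_n/q^n$. Its variance is at most
$(q-1)\lambda_n$, because non-proportional vectors have independent images. If $\lambda_n$ were
unbounded, this mass would tend to infinity in probability along a subsequence, contrary to the
convergence just proved. So $\#S_n=O(q^n)$, and Theorem \ref{th:hash}.a applies. This completes the
proof of Theorem \ref{th:main}.a.

\punct{Uniqueness.}\label{ss:unique}
An ergodic pattern of positive density is a.s. non-empty. So Theorem \ref{th:main}.b follows from
Lemma \ref{l:matroid}.

Consequently, $b_C$ is the expected number of finite components of shape $C$ lying in $O_0$. Next,
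let $\nu_i$ be the law of $\xi_{Y_i}$, which is ergodic by Subsection \ref{ss:if}. For an ergodic law
$\nu$, let $\mathcal T_\nu$ be the set of configurations whose $G_n$-averages converge to $\nu$. By
$(*)$, $\nu_i(\mathcal T_\nu)$ equals $1$ if $\nu_i=\nu$, and $0$ otherwise. So the number of indices
with $\nu_i=\nu$ is the expected number of infinite components of $\xi$ belonging to
$\mathcal T_\nu$. This proves Theorem \ref{th:main}.c.

\punct{The affine group.}\label{ss:affine}

{\sc Proof of Theorem \ref{th:affine}.} Let $Y$ be affine and $v\in V$. Replacing $\phi(x,h)$ by
$\phi(x,h)+\zeta(h)v$ preserves the law of $(L,\theta)$ and shifts $\xi_Y$ by $v$. So the listed
processes are invariant under translations. They are ergodic already for $G$.

Conversely, let $\xi$ be ergodic for $V\rtimes G$. Repeat Subsection \ref{ss:onlyif} with the groups
$V_n\rtimes G_n$, letting $S_n'\subset V_n$ be the set of all cosets meeting $\xi_0$. A uniform affine
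map on $V_n$ is the restriction of a uniform linear map on $E=V_n\oplus\F$ to $V_n\times\{1\}$.
Hence $\eta_n(S_n)$ converges to $\xi$ for $S_n=S_n'\times\{1\}$, and again $\#S_n=O(q^n)$.

No two points of $S_n$ are proportional, so in Subsection \ref{ss:split} only the shape $C=\{1\}$
occurs. In Subsection \ref{ss:patterns} we can choose $L_i\subset V_n$: intersect any admissible
choice with $V_n$, and restore the order by adding boundedly many basis vectors from $V_n$. The last
coordinate of $E$ then induces $k_i$-linear maps $H_{m_i(J)}\to\F$. Along a subsequence they
stabilize to restrictions of one map $\zeta_i:H\to\F$. All points of $S_n$ have last coordinate $1$,
so $c\,\zeta_i(h)=1$ on $Y_i$. This property passes to almost all ergodic components of $Y_i$.
\hfill$\square$

\sm

{\sc Proof of Corollary \ref{cor:dichotomy}.} The points of a Poisson process are a.s. linearly
independent. If $\xi$ is not Poisson, it has a term $\xi_Y$, and there are $c$, $h$ with
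$\alpha=\P((c,e_1,h)\in Y)>0$. By ergodicity of $Y$, the coset $c\,\phi(\ell\times\{h\})$ of the
lattice $cL$ meets $\xi$ a.s. The substitution used above shows that this coupling is invariant.

Finally, the set $\{x\in k^j:(c,x,h)\in Y\}$ has expected size $\alpha(\#k)^j$. By the
Cauchy--Schwarz inequality, a subset of $k^j$ with no four distinct points satisfying
$x_1+x_2=x_3+x_4$ has $O((\#k)^{j/2})$ elements. So with positive probability $Y$ contains such a
quadruple, and hence so does $\xi$.
\hfill$\square$

\end{document}
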